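\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\fA{\mathfrak{A}}\def\fJ{\mathfrak{J}}\def\fL{\mathfrak{L}}\def\cS{\mathcal{S}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bL{\mathbf{L}}\def\bM{\mathbf{M}}\def\bX{\mathbf{X}}
\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}
\def\p{\partial}\def\e{\varepsilon}\def\up{\uparrow}

\begin{document}
\title{Bi-quantisation of the matrix Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a two-parameter quantisation ideal for the Toda hierarchy whose variables are $N\times N$ matrices, for every $N$. The case $N=1$ is the bi-quantisation found by Carpentier, Mikhailov and Wang. The commutation relations are built from a Hecke symmetry, and the quantum algebra is an ordered product of reflection equation algebras. Every flow descends to it without quantum corrections. We give a closed formula for an infinite family of commuting local Hamiltonians, and for generic parameters we write all flows in Heisenberg form. The classical limit is a Poisson pencil on the matrix entries.
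\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Since the work of Heisenberg and Dirac, to quantise a dynamical system has meant to impose on its variables commutation relations that the motion respects. Usually one deforms a Poisson bracket first and orders the factors in the equations afterwards. Mikhailov \cite{M} proposed the opposite route. The equations are written in a free associative algebra, and one looks for a two-sided ideal such that
\begin{itemize}
\item[(i)] the ideal is preserved by the dynamics, and
\item[(ii)] the normally ordered monomials form a basis of the quotient.
\end{itemize}
Such an ideal is called a \emph{quantisation ideal}. For differential-difference equations this approach has produced:
\begin{itemize}
\item quantisations of the Volterra hierarchy \cite{CMW1} and all their Hamiltonians \cite{CMW2,WCM};
\item quantisations of the Toda hierarchy and of a number of other lattices \cite{CMW}.
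\end{itemize}
In particular, Carpentier, Mikhailov and Wang \cite[Theorem 1]{CMW}, in their Section 3.3, treat the non-Abelian Toda lattice
\begin{equation}\label{toda}
\p_{t_1}a_n=b_{n+1}a_n-a_nb_n,\qquad \p_{t_1}b_n=a_n-a_{n-1}.
\end{equation}
They show that its whole hierarchy preserves the relations
\begin{equation}\label{scalar}
\begin{array}{ll}
b_nb_{n+1}-b_{n+1}b_n=(\omega-1)a_n,\quad& a_na_{n+1}=\omega a_{n+1}a_n,\\
b_na_n=\omega a_nb_n+\eta a_n,& a_nb_{n+1}=\omega b_{n+1}a_n+\eta a_n,
\end{array}
\end{equation}
where all other pairs commute. The two parameters correspond to a pencil of Poisson brackets, so the structure is called bi-quantum.

In (\ref{scalar}) each variable is a single observable. However, (\ref{toda}) was introduced as an equation for $N\times N$ matrices \cite{BMRL}. Its classical Hamiltonian structures are studied in \cite{G,CW}, and Korepin \cite{K} computed a quantum $R$-matrix for the canonically quantised matrix chain. We know of no two-parameter quantisation for $N\geqslant2$.

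In this paper we construct one for every $N$. Fix $q\in\C^*$ and $h\in\C$, put $\kappa=q-q^{-1}$, and let $R$ be an operator on $\C^N\otimes\C^N$ with
\begin{equation}\label{hecke}
R-R^{-1}=\kappa .
\end{equation}
We call the matrices $a_n,b_n$ \emph{letters}, order them by $\cdots<b_n<a_n<b_{n+1}<\cdots$, and identify a letter $x$ with $x\otimes1$. The commutation relations are
\begin{equation}\label{rel}
\begin{aligned}
&[R,\,a_nRa_n]=0,\qquad [R,\,b_nRb_n+hb_n]=0,\\
&b_nRa_n=Ra_nRb_nR+hRa_nR,\\
&a_nRb_{n+1}=Rb_{n+1}Ra_nR+hRa_nR,\\
&a_nRa_{n+1}=Ra_{n+1}Ra_nR,\\
&b_nRb_{n+1}=Rb_{n+1}R^{-1}b_nR+\kappa Ra_nR,\\
&xRy=RyR^{-1}xR\qquad\text{for all other letters }x<y.
\end{aligned}
\end{equation}
For $N=1$ and $R=q$ they reduce to (\ref{scalar}) with
\[
\omega=q^2,\qquad \eta=qh .
\]

Section \ref{s2} fixes the notation. In Section \ref{s32} we prove that every Toda flow preserves (\ref{rel}), using no property of $R$ other than (\ref{hecke}). We also show that for the standard $R$-matrix of $GL_N$ condition (ii) holds for all $q$ and $h$. In Section \ref{s33} we obtain all the Hamiltonians from the logarithm of an ordered product of traces of the resolvent of the Lax matrix. They satisfy
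\[
[H_k,\bullet]=-\p_{f_k},\qquad f_k(\lambda)=(\omega\lambda+\eta)^k+\omega^{-k}(\lambda-\eta)^k-2\lambda^k,
\]
where $\p_f$ is the Toda flow attached to the polynomial $f$. Section \ref{s34} treats the classical limit.

Several ingredients are known. The first line of (\ref{rel}) defines the reflection equation algebra and its modified form; see \cite{GPS}. Exchange relations of the same type as the other homogeneous ones occur in braided tensor products \cite{Maj} and in quantum moduli algebras \cite{AGS}. For $h=0$, our Lax form of (\ref{rel}) is a quantum matrix algebra relation in the sense of Isaev, Ogievetsky and Pyatov \cite{IOP}, and hence of Freidel--Maillet type \cite{FM}. The derivation of the Heisenberg equations combines Maillet's approach to quantum Lax equations \cite{Mai} with an algebraic version of a skein identity of Morton \cite{Mor}.

\section{The algebraic quantisation approach}\label{s2}

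\subsection{Quantum algebras and local functionals}
Let $\fA$ be the free associative algebra over $\C$ generated by the entries of the $N\times N$ matrices $a_n,b_n$, $n\in\Z$. Let $\cS$ be the shift $n\mapsto n+1$. The entries of (\ref{rel}) generate an $\cS$-invariant ideal $\fJ(R,h)$, and we put $\fA_{R,h}=\fA/\fJ(R,h)$. A monomial is \emph{normally ordered} if its letters do not increase from left to right and the entries of each letter appear in a fixed order.

Following \cite{CMW}, an element $\chi\in\fA_{R,h}$ is \emph{local} if it commutes with all sufficiently distant shifts of any given element. Its class modulo $(\cS-1)$ of local elements is a \emph{local functional}. It is written $H=\sum_n\cS^n\chi$, and it defines a derivation $[H,\bullet]$. Two such functionals commute if the bracket of one with the density of the other represents the zero functional.

We write $\delta_P=1$ if the statement $P$ is true and $\delta_P=0$ otherwise.

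\subsection{Hecke symmetries}
An operator $R$ satisfying (\ref{hecke}) is a \emph{Hecke symmetry} if $R_1R_2R_1=R_2R_1R_2$, where $R_i$ acts on the factors $i$ and $i+1$. In this case
\begin{equation}\label{braid}
R_1^aR_2^bR_1^c=R_2^cR_1^bR_2^a\qquad\text{for } a,b,c=\pm1,\quad b\in\{a,c\}.
\end{equation}
The symmetry is \emph{skew-invertible} if the array $R^{pj}_{rl}$, read as a matrix with rows $(p,r)$ and columns $(j,l)$, is invertible. A partial trace $D$ of this inverse defines the $R$-trace $\Tr_Rx=\tr(Dx)$. By \cite[Section 2]{GPS},
\begin{equation}\label{rtrace}
\Tr_{R,2}R=1,\qquad \Tr_{R,2}(R^{\pm1}xR^{\mp1})=\Tr_Rx,\qquad [R,D\otimes D]=0,
\end{equation}
where the subscript $2$ indicates the second factor.

The main example is the standard symmetry
\[
R_q=\sum_{i,j}q^{\delta_{ij}}E_{ij}\otimes E_{ji}+\kappa\sum_{i<j}E_{ii}\otimes E_{jj}.
\]
For any matrices $x$ and $y$,
\begin{equation}\label{xRy}
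(xR_qy)^{ij}_{kl}=q^{\delta_{jl}}x^i_ly^j_k+\kappa\delta_{jl}\sum_{p<j}x^i_py^p_k .
\end{equation}
This system is triangular, so $R_q$ is skew-invertible over $\C[q^{\pm1}]$.

\section{Quantisations of the matrix Toda lattice}

\subsection{Matrix Toda lattice on free associative algebra}
Let $L$ be the block matrix, indexed by $\Z$, whose non-zero blocks are
\[
L_{n,n+1}=1,\qquad L_{nn}=b_{n+1},\qquad L_{n,n-1}=a_n .
\]
The Toda hierarchy consists of the derivations of $\fA$ given by
\begin{equation}\label{lax}
\p_{t_s}L=[L,(L^s)_-],\qquad s\geqslant1,
\end{equation}
where $(\cdot)_-$ is the strictly lower block triangular part. The case $s=1$ is (\ref{toda}). For a polynomial $f=\sum c_s\lambda^s$ we put $\p_f=\sum_{s\geqslant1}c_s\p_{t_s}$.

We now collect (\ref{rel}) into one matrix equation. Consider matrices whose rows and columns are labelled by pairs in $\Z^2$ and whose entries lie in $\operatorname{End}(\C^N\otimes\C^N)\otimes\fA$. Let $\Pi_<$ be the diagonal projector onto the pairs $(i,k)$ with $i<k$, and define $\Pi_\leqslant,\Pi_=,\Pi_\geqslant,\Pi_>$ in the same way. Put $\sigma(d)=R$ for $d\geqslant0$ and $\sigma(d)=R^{-1}$ for $d<0$. Define $\bL$ and $\bB$ by their non-zero entries
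\[
\bL_{(i,k),(j,k)}=L_{ij},\qquad \bB_{(i,k),(k,i)}=\sigma(k-i),
\]
and set
\[
\bA=\bB+\kappa\Pi_<,\qquad \rho=\bL\bB-h\Pi_<,\qquad K=\rho(\rho+h).
\]
Each row and column of these matrices has finitely many non-zero entries. From (\ref{hecke}),
\begin{equation}\label{AB}
\bB^{-1}=\bB-\kappa\Pi_=,\qquad \bB\Pi_>=\Pi_<\bB,\qquad \bA^{-1}=\bA-\kappa=\bB^{-1}-\kappa\Pi_> .
\end{equation}

\begin{Lem}\label{laxform}
The ideal $\fJ(R,h)$ is generated by the entries of $[\bA,K]$.
\end{Lem}
\begin{proof}
We have $K=\bX\bB$ with $\bX=\bL\bB\bL+h(\bL\Pi_\leqslant-\Pi_<\bL)$. Hence $[\bA,K]=0$ is equivalent to $\bA\bX=\bX(\bB+\kappa\Pi_>)$. The entry of $\bX$ in row $(i,k)$ and column $(l,j)$ is
\[
X(ij|kl)=L_{ij}\sigma(k-j)L_{kl}+h\,\delta_{l\leqslant j=k\leqslant i}\,L_{il}.
\]
The equation therefore reads
\begin{equation}\label{entry}
\sigma(i-k)X(ij|kl)-X(kl|ij)\sigma(l-j)+\kappa(\delta_{k<i}-\delta_{j<l})X(kj|il)=0 .
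\end{equation}
Fix $i\leqslant k$ and $j\leqslant l$. By (\ref{hecke}), equation (\ref{entry}) and the equations obtained from it by $i\leftrightarrow k$ and $j\leftrightarrow l$ are together equivalent to the following.
\begin{itemize}
\item[(a)] If $i=k$ and $j=l$: $[R,X(ij|ij)]=0$.
\item[(b)] If exactly one of these equalities holds: $X(ij|kl)=RX(kl|ij)R$.
\item[(c)] If $i<k$ and $j<l$: $X(ij|kl)=RX(kl|ij)R+\kappa RX(kj|il)$ and $X(il|kj)R=RX(kj|il)$.
\end{itemize}
The term with $h$ occurs only in $X(nn|nn)$, $X(n,n-1|n-1,n-1)$ and $X(nn|n,n-1)$. In case (c), $X(kj|il)$ and $X(il|kj)$ vanish unless $i=j=k-1=l-1$. They then equal $a_kR$ and $Ra_k$, so the second equation in (c) always holds.

If $L_{ij}$ or $L_{kl}$ equals $0$ or $1$, the remaining equations hold identically. Otherwise both are letters. Then (a) gives the first line of (\ref{rel}), (b) gives the next two lines, and (c) gives the last three.
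\end{proof}

\subsection{Bi-quantisation for the matrix Toda hierarchy}\label{s32}

\begin{The}\label{stab}
Let $R$ satisfy (\ref{hecke}) and let $h\in\C$. Then $\fJ(R,h)$ is stable under $\p_{t_s}$ for every $s\geqslant1$.
\end{The}
\begin{proof}
We compute modulo $\fJ(R,h)$, so that $[\bA,K]=0$. We shall construct a matrix $\bM$ with
\begin{equation}\label{goal}
[\bA,\bM]=0,\qquad \p_{t_s}\rho=[\rho,\bM].
\end{equation}
The Leibniz rule then gives $\p_{t_s}[\bA,K]=[\bA,[K,\bM]]=0$, and the theorem follows from Lemma \ref{laxform}.

\emph{Construction of $\bM$.} Using (\ref{AB}), define
\[
\begin{aligned}
U_-&=\rho\bA^{-1}=\bL-(\kappa\bL+h)\Pi_<\bB,\\
V_-&=\bA^{-1}\rho=\bB^{-1}\bL\bB-\Pi_>(\kappa\bL+h)\bB,\\
U_+&=(\rho+h)\bA=\bL\bB^2+(\kappa\bL\Pi_>+h\Pi_\geqslant)\bB,\\
V_+&=\bA(\rho+h)=\bB\bL\bB+(\kappa\Pi_<\bL+h\Pi_\leqslant)\bB .
\end{aligned}
\]
Since $K$ commutes with $\bA$, we have $U_-V_+=V_+U_-=V_-U_+=U_+V_-=K$. Moreover,
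\[
U_-+V_+=V_-+U_+=\bA\rho+\rho\bA-\kappa\rho+h\bA ,
\]
and this matrix commutes with $\bA$ because $\bA^2=1+\kappa\bA$. A power sum of two commuting elements is a polynomial in their sum and product. Therefore
\[
C:=U_-^s+V_+^s=V_-^s+U_+^s,\qquad [\bA,C]=0 .
\]

For an entry in row $(i,k)$ and column $(j,l)$ put $d_1=j-i$ and $d_2=l-k$. The formulas above show that:
\begin{itemize}
\item $U_-$ is supported on $d_2\leqslant0$, and its part with $d_2=0$ is $\bL$;
\item $V_-$ is supported on $d_1\leqslant0$, and its part with $d_1=0$ is $\bB^{-1}\bL\bB$;
\item $U_+$ is supported on $d_2\geqslant0$, and $V_+$ is supported on $d_1\geqslant0$.
\end{itemize}
Thus $C=U_-^s$ where $d_1<0$, and $C=V_-^s$ where $d_2<0$. In particular $C$ vanishes where $d_1d_2<0$.

Let $\bM$ be the part of $C$ with $d_1+d_2<0$. It is supported on $d_1,d_2\leqslant0$. Since $\bA$ is supported on $d_1+d_2=0$, we have $[\bA,\bM]=0$.

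\emph{The flow of $\rho$.} Let $\bM_0$ be $(L^s)_-$ acting on the first label. Splitting the support of $\bM$ in two ways gives
\[
\bM=\bM_0+(V_-^s)_{d_2<0}=\bB^{-1}\bM_0\bB+(U_-^s)_{d_1<0}.
\]
Use the first expression to the left of $\bL\bB$ and the second to its right:
\[
[\bM,\bL\bB]=[\bM_0,\bL]\bB+Y,\qquad Y=(V_-^s)_{d_2<0}\,\bL\bB-\bL\bB\,(U_-^s)_{d_1<0}.
\]
In a non-zero entry of $\bL\bB$, the first column label equals the second row label. So the entry of $Y$ in row $(i,k)$ and column $(j,l)$ is $\delta_{j<k}$ times that of $V_-^s\bL\bB-\bL\bB U_-^s$.

We have $V_-(\rho+h)=\bA^{-1}K=(\rho+h)U_-$ and $\rho+h=\bL\bB+h\Pi_\geqslant$. Hence
\[
V_-^s\bL\bB-\bL\bB U_-^s=h(\Pi_\geqslant U_-^s-V_-^s\Pi_\geqslant).
\]
If $j<k\leqslant i$, then $d_1<0$ and the entry of $U_-^s$ equals that of $\bM$. If $l\leqslant j<k$, then $d_2<0$ and the same is true of $V_-^s$. The entry of $Y$ is therefore that of $\bM$ multiplied by $h\,\delta_{j<k}(\delta_{i\geqslant k}-\delta_{j\geqslant l})$.

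The factor $\delta_{j<k}$ can be dropped, because a non-zero entry of $\bM$ with $j\geqslant k$ has $i\geqslant j\geqslant k\geqslant l$. Thus $Y=h[\Pi_\geqslant,\bM]=h[\bM,\Pi_<]$. It follows that $[\rho,\bM]=[\bL,\bM_0]\bB=\p_{t_s}\rho$, which proves (\ref{goal}).
\end{proof}

We turn to condition (ii). For a letter $x$, let $\fL_x$ be the algebra generated by the entries of $x$, subject only to its own relation in the first line of (\ref{rel}).

\begin{The}\label{pbw}
\begin{itemize}
\item[(a)] Let $R$ be a skew-invertible Hecke symmetry, and suppose that $\kappa\ne0$ or $h=0$. Then multiplication in decreasing order of the letters is a linear isomorphism $\bigotimes_x\fL_x\to\fA_{R,h}$, where almost all factors of a tensor equal $1$.
\item[(b)] For $R=R_q$, the normally ordered monomials form a basis of $\fA_{R,h}$ for all $q\ne0$ and all $h$. They also form a basis over $\C[q^{\pm1},h]$ when $q$ and $h$ are indeterminates.
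\end{itemize}
\end{The}
The proof is given in Appendix A. By Theorems \ref{stab} and \ref{pbw}, $\fJ(R_q,h)$ is a quantisation ideal of the whole matrix Toda hierarchy, for every $N$, $q$ and $h$.

\subsection{Hamiltonians and Heisenberg form}\label{s33}
In this section we assume one of the following:
\begin{itemize}
\item $R$ is a skew-invertible Hecke symmetry and $q$ is not a root of unity;
\item $R=R_q$ and $q\ne0$ is arbitrary.
\end{itemize}
Define formal series in $z^{-1}$ by
\[
\zeta_n(z)=1+\Tr_R\Big(\big((\kappa L+h)(z-L)^{-1}\big)_{nn}\Big).
\]
For $I=\{1,\dots,m\}$, let $L^I$ be the $I\times I$ submatrix of $L$. Define $\zeta^I_n$ by the same formula with $L^I$ in place of $L$.

\begin{Pro}\label{open}
Write $\log(\zeta_1^I\zeta_2^I\cdots\zeta_m^I)=\sum_{k\geqslant1}H_k^Iz^{-k}/k$. Then, in $\fA_{R,h}$,
\[
[H^I_j,H^I_k]=0,\qquad [H_k^I,L^I]=-[L^I,f_k(L^I)_-],
\]
where $f_k(\lambda)=(\omega\lambda+\eta)^k+\omega^{-k}(\lambda-\eta)^k-2\lambda^k$.
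\end{Pro}
The proof is given in Appendix B. Here we pass to the infinite lattice.

\begin{The}\label{ham}
The limit
\[
\sum_{k\geqslant1}\frac{\chi_k}{k}z^{-k}=\lim_{m\to\infty}\big(\log(\zeta_0\zeta_1\cdots\zeta_m)-\log(\zeta_1\cdots\zeta_m)\big)
\]
exists coefficientwise, and each $\chi_k$ is local. The functionals $H_k=\sum_n\cS^n\chi_k$ commute with each other, and
\[
[H_k,\bullet]=-\p_{f_k}\qquad\text{on }\fA_{R,h}.
\]
\end{The}
\begin{proof}
The last line of (\ref{rel}) says that $x$ commutes with $RyR^{-1}$. Equivalently, $y$ commutes with $R^{-1}xR$. Let $w$ be a product of letters, and let $x$ be a letter far to the left or far to the right of all of them. Then $x$ commutes with $RwR^{-1}$ or with $R^{-1}wR$, respectively. By (\ref{rtrace}), $x$ commutes with $\Tr_Rw$. So $R$-traces of words are local, with a range that does not depend on the word.

Put $\theta_i=\log\zeta_i^I$. By the Baker--Campbell--Hausdorff formula,
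\[
\log(\zeta^I_n\cdots\zeta^I_m)-\log(\zeta^I_{n+1}\cdots\zeta^I_m)=:\sum_k\chi^I_{k,n}z^{-k}/k
\]
is a Lie series in the $\theta_i$, $i\geqslant n$, each term of which contains $\theta_n$. At order $z^{-k}$ a term has at most $k$ factors. Each factor is a polynomial in $R$-traces of words supported within distance $k+1$ of its site.

An iterated commutator vanishes if its factors split into two mutually commuting groups. Hence $\chi^I_{k,n}$ is local and involves only sites within a distance of $n$ that is bounded in terms of $k$. The same argument on the infinite lattice shows that the limit exists. It also shows that $\chi^I_{k,n}=\cS^n\chi_k$ when $n$ is far from the ends of $I$.

We have $H^I_k=\sum_{n\in I}\chi^I_{k,n}$. For a letter $x$ deep inside a long interval, $[H_k^I,x]=[H_k,x]$, and the truncated flows of order at most $k$ agree with (\ref{lax}) on $x$. Proposition \ref{open} and shift invariance now give $[H_k,\bullet]=-\p_{f_k}$.

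Finally, consider the identity $\sum_{n\in I}[H_j^I,\chi^I_{k,n}]=0$ for large $m$. The bulk terms are $\cS^n[H_j,\chi_k]$. The terms near the left end do not depend on $m$. Those near the right end add up to $\cS^mG$, with $G$ local and independent of $m$. Subtracting the identities for $m$ and $m+1$ shows that a shift of $[H_j,\chi_k]$ equals $(1-\cS)G$. Thus $H_j$ and $H_k$ commute.
\end{proof}

\begin{Cor}
Suppose that $\omega$ is not a root of unity, or that $R=R_q$, $\omega=1$ and $\eta\ne0$. Then every $\p_{t_s}$ equals $[H,\bullet]$ for a finite linear combination $H$ of the $H_k$. If $\eta=0$ and $\omega$ is not a root of unity, then
\[
\p_{t_k}(\bullet)=-\frac{1}{(q^k-q^{-k})^2}\,[H_k,\bullet].
\]
\end{Cor}
\begin{proof}
The coefficient of $\lambda^k$ in $f_k$ is $(q^k-q^{-k})^2$, and for $\eta=0$ there are no other terms. If $\omega=1$, the leading term of $f_k$ is $k(k-1)\eta^2\lambda^{k-2}$. In both cases the system $[H_k,\bullet]=-\p_{f_k}$ is triangular.
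\end{proof}

For example, the fifth line of (\ref{rel}) gives $[\Tr_Rb_n,\Tr_Rb_{n+1}]=\kappa\Tr_Ra_n$. For $h=0$ we obtain
\[
H_1=\kappa\sum_n\Tr_Rb_n,\qquad
H_2=\kappa\sum_n\Big(2\Tr_R(b_n^2)-\kappa(\Tr_Rb_n)^2+(q+q^{-1})^2\Tr_Ra_n\Big).
\]
When $N=1$ we have $\Tr_Rx=q^{-1}x$. These functionals are then proportional to $\sum b_n$ and $\sum(b_n^2+(1+\omega)a_n)$, in agreement with \cite{CMW}.

\subsection{Poisson pencil for the classical matrix Toda hierarchy}\label{s34}
Let $R=R_q$. At $q=1$, $h=0$ the operator $R$ is the flip, and (\ref{rel}) says that all matrix entries commute. Put $\omega=1+\alpha\mu$ and $h=\beta\mu$, with $q\to1$ as $\mu\to0$. By Theorem \ref{pbw}(b), the limit of $\mu^{-1}[\,\cdot\,,\cdot\,]$ is a Poisson bracket on the polynomial ring in the entries. It is linear in $(\alpha,\beta)$, so it is a pencil $\{\,,\}=\alpha\{\,,\}_2+\beta\{\,,\}_1$.

Let $v=\alpha\lambda+\beta$ and $F=kv\lambda^{k-1}$. To leading order in $\mu$,
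\[
H_k=\mu\sum_n\tr F(L)_{nn},\qquad f_k=\mu^2vF'.
\]
Theorem \ref{ham} gives $\{\sum_n\tr F(L)_{nn},\bullet\}=-\p_{vF'}$. For $\alpha\ne0$ these $F$, together with the constants, span all polynomials. Taking $F=\lambda^k/k$ and comparing coefficients of $\alpha$ and $\beta$, we find
\[
\p_{t_k}=-\Big\{\frac1k\sum_n\tr(L^k)_{nn},\bullet\Big\}_2=-\Big\{\frac1{k+1}\sum_n\tr(L^{k+1})_{nn},\bullet\Big\}_1 .
\]
Thus $\fJ(R_q,h)$ is a standard bi-quantisation ideal in the sense of \cite{CMW}.

\section{Summary and Discussions}
The bi-quantisation (\ref{scalar}) is the rank one member of a family indexed by Hecke symmetries. For the standard symmetry of $GL_N$ we have obtained a quantisation ideal for all values of the two parameters, a closed formula for commuting local Hamiltonians, and the classical Poisson pencil. For $N\geqslant2$ the entries of distant letters do not commute when $q^2\neq1$. The Hamiltonians are local nevertheless, because they are built from $R$-traces.

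Other Hecke symmetries give further quantum algebras for the whole hierarchy. For the standard symmetry of a general linear supergroup, the algebra at $q=1$, $h=0$ is supercommutative.

Two questions remain open. We have not extended to $N\geqslant2$ the non-standard quantisation of the even sub-hierarchy found in \cite{CMW}. When $\omega\ne1$ is a root of unity, all flows are defined on the quantum algebra, but our Hamiltonians do not generate all of them.

\section*{Appendix A: Proof for Theorem \ref{pbw}}

\emph{Part (a).} If $\kappa\ne0$, the matrices $a_n$ and $b_n+h/\kappa$ satisfy (\ref{rel}) with $h=0$. So we may assume that $h=0$. The relations are then
\[
r_{xx}=[R,xRx],\qquad r_{xy}=xRy-RyR^{\e(x,y)}xR-c_{xy}\quad(x<y).
\]
Here $\e(x,y)=1$ for the pairs $(b_n,a_n)$, $(a_n,b_{n+1})$, $(a_n,a_{n+1})$, and $\e(x,y)=-1$ otherwise. The only non-zero $c_{xy}$ is $c_{b_nb_{n+1}}=\kappa Ra_nR$.

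The algebra $\fA_{R,0}$ is the direct limit of the algebras defined by finite intervals of letters. We use induction on the length of the interval. Let $z$ be its largest letter, $E$ the span of the entries of $z$, and $F$ the span of the entries of the other letters. Let $J\subset T(F)$ be the ideal generated by the $r_{xy}$ with $x\leqslant y<z$. Let $J'\subset T(E)$ be the ideal generated by $r_{zz}$.

By skew-invertibility, the relations $r_{xz}=0$ rewrite each product in $FE$ as an element of $EF+F$. These rules have no overlaps. So by the diamond lemma \cite{B} they alone define an algebra $\mathcal D=T(E)\otimes T(F)$. We shall show that in $\mathcal D$
\begin{equation}\label{normal}
r_{xy}E\subset J+EJ\quad(x\leqslant y<z),\qquad Fr_{zz}\subset r_{zz}F ,
\end{equation}
where a matrix stands for the span of its entries. Then $T(E)J$ and $J'T(F)$ are two-sided ideals of $\mathcal D$. The quotient by their sum is $\fL_z\otimes T(F)/J$, which completes the induction.

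We work on three tensor factors, where $R_2$ commutes with every letter. Skew-invertibility, applied twice, shows that the entries of $r_{xy}R_2R_1z$ span $r_{xy}E$. Likewise the entries of $xR_1R_2r_{zz}$, $x<z$, span $Fr_{zz}$. Write $\e_x=\e(x,z)$ and $c_x=c_{xz}$, and put
\[
\Phi(Y)=R_2R_1zR_1^{\e_x}R_2^{\e_y}\,Y\,R_2R_1 .
\]
Moving $z$ to the left with (\ref{braid}) gives, for $x\leqslant y<z$,
\begin{equation}\label{A1}
xR_1yR_2R_1z=\Phi(xR_1y)+\Theta,\qquad \Theta=R_2c_xR_2R_1^{\e_y}yR_1+xR_1R_2c_y .
\end{equation}

\emph{The case $x<y$.} Put $\e=\e(x,y)$ and $Y=R_1yR_1^\e xR_1$. If $\e_x=1$, then $(x,y,z)=(a_n,b_{n+1},a_{n+1})$, so $\e_y=\e=1$. Hence (\ref{braid}) gives
\[
R_1^{\e_x}R_2^{\e_y}R_1=R_2R_1^{\e_y}R_2^{\e_x},\qquad R_2^{\e_x}R_1^{\e}R_2=R_1R_2^{\e}R_1^{\e_x}.
\]
Moving $z$ to the left and using these two identities, we get
\[
YR_2R_1z=\Phi(Y)+\tilde\Theta,\qquad \tilde\Theta=R_1yR_1^\e R_2c_xR_2+R_1R_2c_yR_2^\e R_1^{\e_x}xR_1R_2 .
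\]
If $(x,y)=(b_n,b_{n+1})$, then $\e_x=-1$ and $\e(a_n,z)=\e_y$. In this case $c_{xy}R_2R_1z$ and $\Phi(c_{xy})$ both equal $\kappa R_1R_2R_1zR_1^{\e_y}a_nR_1R_2$. So in all cases
\[
r_{xy}R_2R_1z=\Phi(r_{xy})+\Theta-\tilde\Theta .
\]
The matrices $\Theta$ and $\tilde\Theta$ vanish unless $z=b_{n+1}$ and one of $x,y$ is $b_n$. Write $a=a_n$.
\begin{itemize}
\item If $x=b_n$, then $y=a$ and $\e=\e_y=1$. We get $\Theta-\tilde\Theta=\kappa R_1R_2\,r_{aa}\,R_2R_1$.
\item If $y=b_n$, then $\e_x=-1$ and $\e=\e(x,a)$. We get $\Theta-\tilde\Theta=\kappa R_2\,r_{xa}\,R_2R_1$.
\end{itemize}
In both cases the entries lie in $J$.

\emph{The case $x=y$.} Multiply (\ref{A1}) by $R_1$ on the left, and subtract its product with $R_2$ on the right:
\[
r_{xx}R_2R_1z=\Phi(r_{xx})+R_1\Theta-\Theta R_2 .
\]
Here $\Theta=0$ unless $(x,z)=(b_n,b_{n+1})$. In that case $\Theta\equiv\kappa(R_1^{-1}P+PR_2)$ modulo $J$, where $P=R_2R_1a_nR_1xR_2R_1$. By (\ref{hecke}), $R_1\Theta-\Theta R_2\equiv0$.

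\emph{The relation $r_{zz}$.} Moving $x$ to the right gives
\[
xR_1R_2\,zR_1z=R_1R_2\,zR_1z\,R_2^{\e_x}R_1^{\e_x}xR_1R_2+\Theta',\qquad \Theta'=R_1zR_1^{\e_x}R_2c_xR_2+c_xR_2R_1z.
\]
Therefore
\[
xR_1R_2\,r_{zz}=R_1R_2\,r_{zz}\,R_2^{\e_x}R_1^{\e_x}xR_1R_2+R_2\Theta'-\Theta'R_1 .
\]
Again $\Theta'=0$ unless $(x,z)=(b_n,b_{n+1})$. In that case $\Theta'=\kappa(P'R_1^{-1}+R_2P')$, where $P'=R_1R_2zR_1a_nR_1R_2$. By (\ref{hecke}), $R_2\Theta'=\Theta'R_1$. This proves (\ref{normal}).

\emph{Part (b).} We first show that the normally ordered monomials span over $\C[q^{\pm1},h]$. By (\ref{xRy}), distinct letters can be reordered over this ring, modulo terms of lower degree.

For a single letter put $X=xR_qx$. Up to linear terms, its relation is
\[
q^{\delta_{ij}}X^{ji}_{kl}-q^{\delta_{kl}}X^{ij}_{lk}=\kappa(\delta_{k<l}-\delta_{i<j})X^{ij}_{kl}.
\]
Give $x^i_k$ the weight $(N+1)(i+k)-ik$. The sum over $p$ in (\ref{xRy}) is then lighter than the first term. For $i<j$, the right-hand side above vanishes if $k<l$, and it is lighter than the left-hand side if $k>l$. If exactly one of $i=j$, $k=l$ holds, it merges with a term on the left and changes its coefficient $q$ to $q^{-1}$. So any two entries of $x$ commute up to a power of $q$, modulo monomials of lower degree or lower weight. This proves spanning.

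For generic $q$, the reflection equation algebra of $R_q$ has the Hilbert series of a polynomial ring in $N^2$ variables \cite[Section 5]{GPS}. By part (a) and the shift of $b_n$, the normally ordered monomials are then independent for generic $q$ and every $h$. These parameter values are Zariski dense, so the monomials are independent over $\C[q^{\pm1},h]$. A basis of a free module remains a basis after any specialisation. \hfill$\square$

\section*{Appendix B: Proof for Proposition \ref{open}}

For $R=R_q$, both assertions are polynomial identities in $q^{\pm1}$ and $h$. By Theorem \ref{pbw}(b), it is enough to treat $q$ not a root of unity. We assume $h=0$ until the last step, and we write $L$ for $L^I$. Equation (\ref{entry}) involves only the indices $i,j,k,l$, so it also holds for this truncated matrix.

\emph{Step 1: braid relations and traces.} Let $\bA_i,\bB_i$ act on the factors $i,i+1$ of a tensor power of $\C^I\otimes\C^N$. The $\bB_i$ satisfy the braid relation by (\ref{braid}). Since they permute the labels,
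\[
\bB_1\bB_2\bA_1=\bA_2\bB_1\bB_2,\qquad \bA_1\bB_2\bB_1=\bB_2\bB_1\bA_2 .
\]
The $\bA_i$ also satisfy the braid relation. To see this, expand $\bA_1\bA_2\bA_1-\bA_2\bA_1\bA_2$ in the row with labels $(i,j,k)$. The terms with one projector add up to
\[
\kappa\,\delta_{i<k}(\bB_1^2-\bB_2^2)=\kappa^2(\delta_{i=j<k}\bB_1-\delta_{i<j=k}\bB_2).
\]
The terms with two projectors add up to the negative of this, and those with three cancel.

Let $\Tr$ denote the sum over a label combined with $\Tr_R$. Subscripts indicate the factors traced. By (\ref{rtrace}),
\begin{equation}\label{B1}
\Tr_2\bB=1,\qquad \Tr_2(\bB^{\pm1}Y\bB^{\mp1})=\Tr Y
\end{equation}
for any $Y$ acting on the first factor. Moreover, $\bA_i$ and $\bB_i$ may be moved cyclically under a trace that includes the factors $i$ and $i+1$.

We now follow \cite{IOP}. Put
\[
\beta_k=\bB_1\cdots\bB_k,\quad \gamma_k=\bB_k\cdots\bB_1,\quad L_{\overline{k+1}}=\gamma_kL\gamma_k^{-1},\quad \Lambda_k=L_{\overline1}\cdots L_{\overline k},
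\]
where $L=L_{\overline1}$ acts on the first factor. Let $\up$ denote the shift of all indices by one, so that $\Lambda_k^\up=\beta_k\Lambda_k\beta_k^{-1}$.

Since $\bB^2$ commutes with $\bA$, Lemma \ref{laxform} says that $\bA_1$ commutes with $L_{\overline1}L_{\overline2}$. By the braid relations, $\bA_i$ then commutes with $L_{\overline i}L_{\overline{i+1}}$ and with every other $L_{\overline j}$. So $\Lambda_k$ commutes with $\bA_1,\dots,\bA_{k-1}$.

Let $S_k$ be the symmetriser in the Hecke algebra generated by $\bA_1,\dots,\bA_{k-1}$, so that $\bA_iS_k=S_k\bA_i=qS_k$. With $[k]_q=(q^k-q^{-k})/\kappa$, we have the standard formulas
\begin{equation}\label{sym}
[k+1]_qS_{k+1}=\sum_{j=0}^kq^{j-k}\bA_{k-j+1}\cdots\bA_kS_k=S_k^\up\big(q^{-k}+[k]_q\bA_1\big)S_k^\up .
\end{equation}
Set $\tau_k=\Tr(S_k\Lambda_k)$ and $\tau(t)=1+\sum_{k\geqslant1}\tau_kt^k$. Repeated use of (\ref{B1}) gives $\tau_j\tau_k=\Tr(S_jS_k^{\up j}\Lambda_{j+k})$. The elements $S_jS_k^{\up j}$ and $S_kS_j^{\up k}$ are conjugate in the Hecke algebra. Hence the $\tau_k$ commute with each other.

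\emph{Step 2: two triangular matrices commuting with $L$.} For $\xi$ in the algebra generated by $\bA_1,\dots,\bA_k$, put
\[
w_k(\xi)=\Tr_{2,\dots,k+1}(\xi\Lambda_k\gamma_k),\qquad w_k'(\xi)=\Tr_{2,\dots,k+1}(\Lambda_k^\up\xi\gamma_k).
\]
Since $\xi$ commutes with $\Lambda_{k+1}$,
\begin{equation}\label{B2}
w_k(\xi)L=\Tr_{2,\dots,k+1}(\xi\Lambda_{k+1}\gamma_k)=Lw_k'(\xi).
\end{equation}
For $i<k$ we have $\gamma_k\bA_{i+1}=\bA_i\gamma_k$. Cyclicity then gives
\begin{equation}\label{B3}
w_k(\bA_{i+1}\xi)=w_k(\xi\bA_i),\qquad w'_k(\bA_{i+1}\xi)=w'_k(\xi\bA_i).
\end{equation}

Define $W_k^\pm=w_k(\bA_1^{\pm1}\cdots\bA_k^{\pm1}S_k)$, with $W_0^\pm=1$. Define $W_k'^\pm$ in the same way from $w_k'$.

Expand each $\bA_i^{-1}=\bB_i^{-1}-\kappa\Pi_>$ and follow the first label to position $k+1$, from where $\gamma_k$ returns it to the first position. Each projector strictly lowers this label. The term without projectors contributes $\tau_k$ times the identity, by (\ref{B1}). So $W_k^-$ and $W_k'^-$ are lower triangular, with all diagonal blocks equal to $\tau_k$. The same argument with $\bA_i=\bB_i+\kappa\Pi_<$ shows that $W_k^+$ and $W_k'^+$ are upper triangular.

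Next,
\[
\bA_1\cdots\bA_k-\bA_1^{-1}\cdots\bA_k^{-1}=\kappa\sum_{j=1}^k\bA_{j+1}^{-1}\cdots\bA_k^{-1}\,\bA_1\cdots\bA_{j-1}.
\]
Together with (\ref{B3}), this gives
\begin{equation}\label{B4}
W_k^+-W_k^-=\kappa[k]_qw_k(S_k),\qquad W_k'^+-W_k'^-=\kappa[k]_qw_k'(S_k).
\end{equation}
We claim that the two right-hand sides agree. Put $Y=S_k\Lambda_k$. By (\ref{B1}), $w_k(S_k)=\Tr_{2,\dots,k}(Y\gamma_{k-1})$. By cyclicity, $w_k'(S_k)=\Tr_{2,\dots,k+1}(\beta_kY\beta_k^{-1}\gamma_k)$. The braid relations give
\[
\beta_k^{-1}\gamma_k=\gamma_{k-1}\bB_k^{-1}\cdots\bB_2^{-1},\qquad \bB_k^{-1}\cdots\bB_2^{-1}\beta_k=\beta_{k-1}\bB_k\beta_{k-1}^{-1}.
\]
Hence $w_k'(S_k)=\Tr_{2,\dots,k+1}(\beta_{k-1}\bB_k\beta_{k-1}^{-1}Y\gamma_{k-1})$. Tracing the last factor proves the claim.

It follows that $W_k^+-W_k'^+=W_k^--W_k'^-$. This matrix is both upper triangular and strictly lower triangular, so it is zero. By (\ref{B2}), $W_k^+$ and $W_k^-$ commute with $L$.

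\emph{Step 3: the Lax equation.} The first formula in (\ref{sym}), with (\ref{B3}) and (\ref{B4}), gives
\[
\kappa[k+1]_qw_k(S_{k+1})=\kappa W_k^++q^{-1}\kappa[k]_qw_k(S_k)=qW_k^+-q^{-1}W_k^- .
\]
By (\ref{B1}) and (\ref{B2}), $w_{k+1}(S_{k+1})=w_k(S_{k+1})L$. So (\ref{B4}) becomes
\[
W_{k+1}^+-W_{k+1}^-=(qW_k^+-q^{-1}W_k^-)L .
\]
For $W^\pm=\sum_kW_k^\pm t^k$ this means $W^+(1-qtL)=W^-(1-q^{-1}tL)$. All these factors commute, so
\[
\log W^+=\log W^-+\sum_{k\geqslant1}(q^k-q^{-k})\frac{t^k}{k}L^k .
\]
The left-hand side is upper triangular. The matrix $\log W^-$ is lower triangular with diagonal $\log\tau(t)$. Therefore
\[
\log W^-=\log\tau(t)-\sum_{k\geqslant1}(q^k-q^{-k})\frac{t^k}{k}(L^k)_- .
\]
Since this matrix commutes with $L$,
\begin{equation}\label{B5}
[\log\tau(t),L]=-\sum_{k\geqslant1}(q^k-q^{-k})\frac{t^k}{k}\,[L,(L^k)_-].
\end{equation}

\emph{Step 4: the ordered product.} Put $Q_k=\Tr_{2,\dots,k}(\Lambda_kS_k)$, so that $\Tr Q_k=\tau_k$. The second formula in (\ref{sym}), with (\ref{B1}), gives
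\[
[k+1]_qQ_{k+1}=L\big(q^{-k}\tau_k+[k]_q\Tr_2(\bB Q_k\bB^{-1}\bA)\big).
\]
Since $\bA=\bB+\kappa\Pi_<$, the last trace equals $Q_k$ plus the diagonal matrix with $i$-th block $\kappa\sum_{r>i}\Tr_R(Q_k)_{rr}$. Hence $Q=\sum_{k\geqslant1}[k]_qQ_kt^k$ satisfies
\[
Q=tL(1-tL)^{-1}\operatorname{diag}(\Delta_1,\dots,\Delta_m),\qquad \Delta_i=\tau(t/q)+\kappa\sum_{r>i}\Tr_RQ_{rr}.
\]
The $i$-th diagonal block gives $\Delta_{i-1}=\zeta^I_i\Delta_i$ with $z=1/t$. Also $\Delta_m=\tau(t/q)$ and $\Delta_0=\tau(t/q)+\kappa\Tr Q=\tau(qt)$. Thus
\[
\zeta^I_1\cdots\zeta^I_m=\tau(qt)\,\tau(t/q)^{-1}.
\]
So the $H_k^I$ commute, and (\ref{B5}) gives
\begin{equation}\label{B6}
[\log(\zeta^I_1\cdots\zeta^I_m),L]=-[L,\Psi(L)_-],\qquad \Psi(\lambda)=\log\frac{(1-t\lambda)^2}{(1-\omega t\lambda)(1-\omega^{-1}t\lambda)} .
\end{equation}

\emph{Step 5: arbitrary $h$.} Put $c=h/\kappa$. Apply Steps 1--4 to $L+c$, with $t=1/(z+c)$. Then
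\[
\kappa t(L+c)\big(1-t(L+c)\big)^{-1}=(\kappa L+h)(z-L)^{-1},
\]
so the factors in the ordered product are the $\zeta^I_n(z)$. Moreover,
\[
\Psi(\lambda+c)=\log\frac{(z-\lambda)^2}{(z-\omega\lambda-\eta)\big(z-\omega^{-1}(\lambda-\eta)\big)}=\sum_{k\geqslant1}f_k(\lambda)\frac{z^{-k}}{k}.
\]
Comparing coefficients of $z^{-k}$ in (\ref{B6}) completes the proof. \hfill$\square$

\end{document}
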